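\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}
\newcommand{\E}{\mathbb{E}}

\title{\bf The Maximum Number of Intercalates\\ in Latin Squares of Large Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An intercalate is a $2\times2$ subsquare of a Latin square, and $I(n)$ is the largest number of intercalates in a Latin square of order $n$. It is known that $I(n)/n^3$ lies asymptotically between $1/8$ and $1/4$, and the asymptotic behaviour of $I(n)$ has been an open problem.

We show that $I(n)/n^3$ has no limit. Instead, $I(n)=(F(n)+o(1))\,n^3/4$, where $F$ is a continuous function with $F(2x)=F(x)$ and $3/4\le F\le1$, and $F(x)=1$ only when $x$ is a power of two. The reason is a structure theorem: a Latin square with almost $n^3/4$ intercalates is almost the table of an elementary abelian $2$-group.

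For $N=2^k$ we determine $I(N+j)$ and $I(N-j)$ up to an error $O(j^2N)$. We also prove that $I(N+1)=N(N^2-5N+8)/4$ for all large $k$.
\end{abstract}

\section{Introduction}

The smallest change that turns one Latin square into another is to exchange the two symbols of a $2\times2$ subsquare. Such a subsquare is called an intercalate. Every critical set must meet every intercalate, and this is one reason for asking how many intercalates a square can have.

The maximum $I(n)$ was studied by Heinrich and Wallis \cite{HW} in 1981. They found its exact value for $n=2^k$ and $n=2^k-1$, where it is asymptotic to $n^3/4$, and they constructed squares of other orders with about $n^3/8$ intercalates. Bean \cite{Bean} raised the constant $1/8$ to $3/16$ for orders $4m$ and $4m+1$ with $m$ odd, and tried without success to reach $7/32$ for orders $8m$. For general $n$, the bounds of Browning, Cameron and Wanless \cite{BCW} have leading terms $n^3/8$ and $n^3/4$. Kwan, Sah, Sawhney and Simkin \cite{KSSS} asked for the asymptotics of $I(n)$. The upper bounds known to us leave open the possibility that $I(n)\sim n^3/4$.

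In this paper we show that no formula $I(n)\sim cn^3$ holds. To leading order, $I(n)/n^3$ is a continuous, non-constant function of the fractional part of $\log_2n$. Thus it depends on where $n$ lies between consecutive powers of two, and not on the residue class or factorisation of $n$.

Section~\ref{defs} gives the definitions and the earlier bounds. In Section~\ref{cons} we construct squares whose order is a little larger or smaller than that of a given square and which keep most of its intercalates. In Section~\ref{limit} these are used to prove that
\[
 I(n)=\bigl(F(n)+o(1)\bigr)\frac{n^3}{4}
\]
for a continuous function $F$ with $F(2x)=F(x)$. It follows that $I(n)\ge(3/16-o(1))n^3$ for all $n$.

Section~\ref{stab} contains the structure theorem, which shows that $F(x)<1$ unless $x$ is a power of two. In Section~\ref{near} we prove that, for $N=2^k$,
\begin{align*}
 I(N+j)&=\tfrac14N^2(N-1)-jN^2+O(j^2N),\\
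 I(N-j)&=\tfrac14N^2(N-1)-\tfrac32jN^2+O(j^2N),
\end{align*}
and we find $I(N+1)$ exactly for large $k$.

These results fall short of an explicit formula for $F$. We determine $F$ only to first order near the powers of two, and we do not find its minimum. Section~\ref{conj} states what we expect the minimum to be.

\section{Definitions}\label{defs}

\subsection{Latin squares}
We regard a Latin square $L$ of order $n$ as a set of $n^2$ \emph{entries} $(r,c;s)$, meaning that symbol $s$ stands in row $r$ and column $c$. Rows, columns and symbols are the three kinds of \emph{line}. Two lines of different kinds lie in exactly one common entry. In a \emph{partial Latin square} they lie in at most one. A \emph{transversal} is a set of entries meeting every line exactly once.

We write $G_k$ for the table $\{(r,c;r+c)\}$ of the group $\mathbb Z_2^k$. If $k\ge2$, identify this group with the additive group of a field and choose $\omega\ne0,1$ in the field. For each $h$, the entries $(u,\omega u+h;(1+\omega)u+h)$ form a transversal. So $G_k$ splits into $2^k$ disjoint transversals.

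All constants implied by $O(\cdot)$ are absolute.

\subsection{Intercalates in Latin squares}
An \emph{intercalate} is a set of four entries
\[
 (r,c;s),\quad(r,c';s'),\quad(r',c;s'),\quad(r',c';s).
\]
Any two of them share a line. An intercalate is determined by one of its entries together with any of its lines not through that entry. Hence each entry lies in at most $n-1$ intercalates. In $G_k$, any two entries that share a line lie in exactly one intercalate.

Let $I(L)$ be the number of intercalates in $L$. The earlier results are as follows.
\begin{itemize}
\item $I(n)\le n^2(n-1)/4$, with equality exactly when $n$ is a power of two. For odd $n>1$, $I(n)\le n(n-1)(n-3)/4$, with equality exactly when $n+1$ is a power of two \cite{HW}.
\item There are improved upper bounds for $n\equiv1,2\pmod4$, which still have leading term $n^3/4$ \cite{KZ}.
\item $I(n)\ge n^3/8-O(n^2)$ for all $n$ \cite{BCW}; see also \cite{Bartlett}.
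\item $I(4m)\ge12m^3$ for odd $m$ \cite[Section 5.2]{Bean}.
\end{itemize}

It is convenient to work with a density. Let $\pi_r$ be the bijection from columns to symbols given by row $r$. Let $t(L)$ be the proportion of triples $(r,r',c)$, with $r=r'$ allowed, for which $\pi_r^{-1}\pi_{r'}(c)=\pi_{r'}^{-1}\pi_r(c)$. Each intercalate accounts for four triples, so
\[
 t(L)=\frac{4I(L)+n^2}{n^3}\le1 .
\]
Let $t(n)$ be the maximum of $t(L)$ over squares of order $n$. In a direct product, a triple satisfies the condition exactly when both of its coordinates do. Therefore
\begin{equation}\label{prod}
 t(mn)\ge t(m)\,t(n).
\end{equation}
In this notation $t(2^k)=1$, and Bean's bound reads
\begin{equation}\label{bean}
 t(4m)\ge\frac34+\frac1{4m}\qquad(m\text{ odd}).
\end{equation}

For real $x>0$, let $\|x\|$ be the distance from $\log_2x$ to the nearest integer. Then $\|xy\|\le\|x\|+\|y\|$ and $\|1/x\|=\|x\|$.

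\section{Constructions for intercalate-rich Latin squares}\label{cons}

\subsection{Enlarging an arbitrary square}
The usual way to enlarge a square is to prolong it along transversals, but a given square may have none. We use Ryser's theorem \cite{Ryser} instead. In the form needed here, it says that an $n\times n$ array on $n+j$ symbols, with no repeat in any row or column, extends to a Latin square of order $n+j$ if every symbol occurs at least $n-j$ times.

\begin{lemma}\label{enlarge}
If $4n^{2/3}\le j\le n$, then $t(n+j)\ge t(n)-7j/n$.
\end{lemma}

\begin{proof}
Let $L$ have order $n$. Select each entry independently with probability $j/n$. The number selected on a line has mean $j$ and variance at most $j$, so its expected excess over $j$ is at most $\sqrt j/2$. Discarding the excess on all $3n$ lines shows that $L$ has a subset $P$ with at most $j$ entries on each line and
\[
 jn-\tfrac32n\sqrt j\le|P|\le jn .
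\]

By K\"onig's edge-colouring theorem, the cells of $P$ split into $j$ classes, none containing two cells in one row or column. By exchanging classes along alternating paths, we may assume that the class sizes differ by at most one. Each class then has at least $n-3n/(2\sqrt j)-1\ge n-j$ cells.

Overwrite each class with its own new symbol. Every old symbol also survives at least $n-j$ times. By Ryser's theorem the array extends to a square $L'$ of order $n+j$, and $I(L')\ge I(L)-jn^2$. With $x=j/n$ this gives $t(L')\ge(t(L)-4x)/(1+x)^3$. Since $(1+x)^{-3}\ge1-3x$ and $t(L')\ge0$, it follows that $t(L')\ge t(L)-7x$.
\end{proof}

\subsection{Orders $2^k+j$ and $2^k-j$}
Let $N=2^k\ge4$, so that $I(G_k)=N^2(N-1)/4$. The next two constructions extend to general $j$ those of Heinrich and Wallis \cite{HW} for $j=1$.

\begin{lemma}\label{above}
For $1\le j\le N$ we have $I(N+j)\ge I(G_k)-jN(N-1)$, and so $t(N+j)\ge1-7j/N$. Moreover $I(N+1)\ge I(G_k)-N^2+2N$.
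\end{lemma}

\begin{proof}
Take $j$ disjoint transversals of $G_k$, and new rows $\rho_i$, columns $\gamma_i$ and symbols $\sigma_i$ for $1\le i\le j$. Replace each entry $(r,c;s)$ of the $i$th transversal by
\[
 (\rho_i,c;s),\quad(r,\gamma_i;s),\quad(r,c;\sigma_i).
\]
Fill the new lines with any Latin square of order $j$. Only $jN$ entries of $G_k$ are lost, which proves the first bound. The bound on $t$ follows as in Lemma~\ref{enlarge}.

When $j=1$, each displayed triple forms an intercalate with $(\rho_1,\gamma_1;\sigma_1)$. This gives $N$ further intercalates.
\end{proof}

\begin{lemma}\label{below}
For $1\le j\le N/4$ we have $I(N-j)\ge I(G_k)-(N-1)(\tfrac32jN+16j^2)$, and so $t(N-j)\ge1-22j/N$.
\end{lemma}

\begin{proof}
Choose a subgroup $H$ with $\max(j,4)\le|H|\le4j$. Take $j$ entries $(\alpha_i,\beta_i;\delta_i)$ from a transversal of the table of $H$. Delete the rows $\alpha_i$, the columns $\beta_i$ and the symbols $\delta_i$. On the remaining lines, take
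\begin{itemize}
\item the entries of $G_k$ that avoid the deleted lines and do not lie in the table of $H$;
\item the entries $(u,u+\delta_i;u+\beta_i)$ for $u\notin H$ and $1\le i\le j$;
\item any Latin square of order $|H|-j$ on the remaining lines of $H$.
\end{itemize}

Consider a remaining row $r$ and column $c$. If both lie in $H$, they meet in an entry of the third type only. Otherwise they meet in one entry of the second type if $r+c$ is some $\delta_i$, and in one entry of the first type if it is not. The same argument applies to a row and a symbol, using the $\beta_i$. It applies to a column and a symbol using $\alpha_i=\beta_i+\delta_i$. So we have a Latin square of order $N-j$.

Each deleted line lies in $N(N-1)/2$ intercalates of $G_k$, and the table of $H$ meets at most $16j^2(N-1)$ of them. All the others survive, which proves the first bound. It gives
\[
 4I(N-j)+(N-j)^2\ge N^3-6jN^2-64j^2N\ge N^3-22jN^2 ,
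\]
which proves the second.
\end{proof}

\section{The asymptotic formula}\label{limit}

We now show that any one square can be imitated at every large order whose logarithm has about the same fractional part.

\begin{lemma}\label{imitate}
Fix a positive integer $m$ and $\delta>0$. For all sufficiently large $n$,
\[
 t(n)\ge t(m)-41\|n/m\|-\delta .
\]
\end{lemma}

\begin{proof}
Write $n=mNy$, where $N$ is a power of two and $|\log_2y|=\|n/m\|$. Put $\eta=|y-1|$, so that $\eta\le\|n/m\|$. We may assume that $\eta\le1/10$ and $\delta\le1$, since otherwise there is nothing to prove.

Let $\delta'=\delta/63$, $j=\lceil(\eta+\delta')N\rceil$ and $n'=m(N-j)$. For large $n$ we have $j\le(\eta+2\delta')N\le N/4$. By \eqref{prod} and Lemma~\ref{below},
\[
 t(n')\ge t(m)-22(\eta+2\delta').
\]
Also $\delta'\le(n-n')/n'\le\frac83(\eta+\delta')<1$. For large $n$, Lemma~\ref{enlarge} therefore applies and gives
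\[
 t(n)\ge t(n')-\tfrac{56}{3}(\eta+\delta')\ge t(m)-41\eta-63\delta' .\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
There is a continuous function $F:(0,\infty)\to[3/4,1]$ such that
\[
 I(n)=\bigl(F(n)+o(1)\bigr)\frac{n^3}{4}\qquad\text{as }n\to\infty .
\]
It satisfies
\[
 F(2x)=F(x),\qquad |F(x)-F(y)|\le41\|x/y\|,\qquad F(xy)\ge F(x)F(y).
\]
Moreover, $F(x)>3/4$ for all $x$ outside a set of measure zero.
\end{theorem}

\begin{proof}
Define
\[
 F(x)=\sup_{m\ge1}\bigl(t(m)-41\|x/m\|\bigr).
\]
The first two displayed properties are immediate, as are $F\le1$ and $t(n)\le F(n)$.

Let $\delta>0$. Choose finitely many points $x_i$ so that every $x$ has $\|x/x_i\|\le\delta$ for some $i$. Choose $m_i$ with $t(m_i)-41\|x_i/m_i\|\ge F(x_i)-\delta$. If $n$ is large and $\|n/x_i\|\le\delta$, then Lemma~\ref{imitate} gives
\[
 t(n)\ge F(x_i)-43\delta\ge F(n)-84\delta .
\]
Thus $t(n)-F(n)\to0$, which is the asymptotic formula. In particular $F(x)=\lim_{k\to\infty}t(\lfloor2^kx\rfloor)$. So \eqref{prod} gives $F(xy)\ge F(x)F(y)$, and Lemma~\ref{above} gives $F(1+x)\ge1-7x$ for $0\le x\le1$.

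For odd $m$, \eqref{bean} gives $F(m)=F(4m)\ge3/4+1/(4m)$. The numbers $m/2^i$ with $m$ odd are dense, so $F\ge3/4$ everywhere.

Finally, suppose that the binary expansion of $y$ contains a $1$ followed by five zeros. This is true of almost every $y$. Then $2^iy=m(1+x)$ for some integer $i$, some odd $m$ and some $0\le x\le1/(32m)$. Hence
\[
 F(y)\ge F(m)F(1+x)\ge\frac34+\frac1{4m}-\frac7{32m}>\frac34 .\qedhere
\]
\end{proof}

\section{Latin squares with almost $n^3/4$ intercalates}\label{stab}

A \emph{labelling} of $L$ by $\mathbb Z_2^k$ assigns group elements to some of the lines, with no label repeated among lines of one kind. An entry is \emph{regular} if its three lines are labelled and the labels sum to zero. Otherwise it is \emph{irregular}.

Recovering an exact group from a structure that obeys its laws almost everywhere is a familiar theme; see Fournier \cite{Fournier} and Blum, Luby and Rubinfeld \cite{BLR}. Gowers and Long \cite{GL} treat partial associativity in Latin squares. Step~3 below follows this pattern. Here no associativity is assumed, and it has to be derived from the intercalates.

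\begin{theorem}\label{structure}
Let $L$ be a Latin square of order $n$ with $t(L)=1-\varepsilon$. Then there is a $k$ with $|2^k-n|=O(\varepsilon n)$, and a labelling of $L$ by $\mathbb Z_2^k$ with $O(\varepsilon n^2)$ irregular entries.
\end{theorem}

\begin{proof}
We may assume that $\varepsilon$ is smaller than a suitable absolute constant. For permutations $g,h$ of the columns, let $d(g,h)$ be the proportion of columns at which they differ. This metric is invariant under multiplication on either side. Throughout, $\E$ denotes an average over uniformly chosen rows or columns.

\medskip\noindent\textbf{Step 1: the rows almost commute.}
By definition, $\E_{r,s}\,d(\pi_r^{-1}\pi_s,\pi_s^{-1}\pi_r)=\varepsilon$. So we can choose a row $o$ for which the permutations $a_r=\pi_o^{-1}\pi_r$ satisfy $\E_r\,d(a_r,a_r^{-1})\le\varepsilon$. For each column $x$, the map $r\mapsto a_rx$ is a bijection from rows to columns. Since $a_r^{-1}a_s=\pi_r^{-1}\pi_s$, the triangle inequality gives $\E_{r,s}\,d(a_ra_s,a_sa_r)\le3\varepsilon$.

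For a permutation $g$, put
\[
 \kappa(g)=\E_s\,d(ga_s,a_sg).
\]
Then $\kappa(g^{-1})=\kappa(g)$, $\kappa(gh)\le\kappa(g)+\kappa(h)$ and $\E_r\,\kappa(a_r)\le3\varepsilon$.

If $x$ and $s$ are random, then $x$ and $y=a_sx$ are independent uniform columns. If $g$ fixes exactly one of $x$ and $y$, then $ga_sx\ne a_sgx$. Hence $\kappa(g)\ge2\theta(1-\theta)$, where $\theta=d(g,1)$.

Let $\mathcal P=\{g:\kappa(g)\le4/100\}$. Applying the last inequality to $g^{-1}h$ shows that any $g,h\in\mathcal P$ satisfy
\begin{equation}\label{gap}
 d(g,h)<1/20\quad\text{or}\quad d(g,h)>19/20 .
\end{equation}
Write $g\approx h$ in the first case. By \eqref{gap} this is an equivalence relation on $\mathcal P$, and $d(g,h)<1/2$ is enough to imply $g\approx h$. We write $[g]$ for the class of $g$.

\medskip\noindent\textbf{Step 2: most products of two rows are close to a row.}
Let $S_0$ be the set of rows $r$ with $\kappa(a_r)\le1/100$ and $d(a_r,a_r^{-1})\le1/100$. By Markov's inequality it omits $O(\varepsilon n)$ rows.

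Choose rows $u,v$ and a column $x$ at random, and define the row $w$ by $a_wx=a_ua_vx$. The pair $(w,x)$ is uniformly distributed. For an independent random row $s$, the chain
\[
 a_ua_va_sx=a_sa_ua_vx=a_sa_wx=a_wa_sx
\]
fails at its first equality with probability at most $6\varepsilon$, and at its last with probability at most $3\varepsilon$. Since $a_sx$ is uniform given $(u,v,x)$, we get $\E\,d(a_ua_v,a_w)\le9\varepsilon$. Therefore, with probability $1-O(\varepsilon)$,
\begin{equation}\label{success}
 u,v,w\in S_0\quad\text{and}\quad a_ua_v\approx a_w .
\end{equation}

For $u\in S_0$, let $D(u)$ be the set of $v\in S_0$ such that $a_ua_v\approx a_w$ for some $w\in S_0$. Distinct rows are at distance $1$. So this $w$ is unique, and we call it $u\circ v$. For the same reason, $v\mapsto u\circ v$ is injective on $D(u)$.

Let $S$ be the set of $u\in S_0$ with $|D(u)|\ge0.99n$. By \eqref{success}, $S$ omits $O(\varepsilon n)$ rows, so $|S|\ge0.99n$. Also $o\in S$, because $a_o=1$.

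\medskip\noindent\textbf{Step 3: an exact group.}
Let $g=a_{u_1}a_{u_2}a_{u_3}a_{u_4}$ with all $u_i\in S$, so that $g\in\mathcal P$. By injectivity there are at least $0.94n$ rows $v\in S$ for which
\[
 w=u_1\circ(u_2\circ(u_3\circ(u_4\circ v)))
\]
is defined and lies in $S$. For each such $v$ we have $d(ga_v,a_w)\le4/20$, and so $d(g,a_wa_v)\le4/20+1/100$. Thus
\begin{equation}\label{reps}
 g\approx a_wa_v\quad\text{for at least $0.94n$ pairs }(w,v)\in S\times S .
\end{equation}

Let $\Gamma=\{[a_ua_v]:u,v\in S\}$. For representatives $g,h$ of this form, define $[g][h]=[gh]$. By \eqref{reps} the product lies in $\Gamma$.

The product is well defined, because changing both representatives moves $gh$ by less than $1/10$. It is associative: if $p\approx gh$ and $q\approx hf$ are representatives of the same form, then $pf$ and $gq$ are both within $1/20$ of $ghf$. The identity is $[1]$, and the inverse of $[a_ua_v]$ is $[a_va_u]$. So $\Gamma$ is a group.

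Taking $u_3=u_4=o$ in \eqref{reps} gives $|\Gamma|\le n/0.94$. The classes $[a_u]=[a_ua_o]$ with $u\in S$ are distinct and square to the identity. They make up more than three quarters of $\Gamma$.

It is classical that such a group is elementary abelian. Indeed, if $g^2=1$, then $h^2=(gh)^2=1$ for more than half of the elements $h$. These all commute with $g$, so $g$ is central. Hence the solutions of $g^2=1$ form a subgroup, which must be all of $\Gamma$. Thus $\Gamma\cong\mathbb Z_2^k$ for some $k$.

\medskip\noindent\textbf{Step 4: the labelling.}
Since $S$ omits $O(\varepsilon n)$ rows, \eqref{success} still holds with probability $1-O(\varepsilon)$ when $S_0$ is replaced by $S$. Fix a column $x$ for which it holds in this form for all but $O(\varepsilon n^2)$ pairs $(u,v)$.

For each $u\in S$, give the label $[a_u]$ to row $u$, to column $a_ux$ and to symbol $\pi_ux$. The symbol in row $u$ and column $a_vx$ is $\pi_oa_ua_vx=\pi_wx$. This entry is regular whenever $u,v,w\in S$ and $a_ua_v\approx a_w$. So only $O(\varepsilon n^2)$ entries are irregular.

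By \eqref{reps}, each element of $\Gamma$ that is not used as a label is the product of the row and column labels in at least $0.94n$ cells. All these cells are irregular. Hence there are $O(\varepsilon n)$ unused elements, and $|\Gamma|=|S|+O(\varepsilon n)=n+O(\varepsilon n)$.
\end{proof}

\begin{corollary}\label{nolimit}
There is a constant $c>0$ such that
\[
 c\|x\|\le1-F(x)\le41\|x\|\qquad\text{for all }x>0 .
\]
The limit points of $I(n)/n^3$ form an interval $[\lambda,1/4]$ with $3/16\le\lambda<1/4$. Also, $I(n)\sim n^3/4$ along a sequence of orders if and only if $\|n\|\to0$ along that sequence.
\end{corollary}

\begin{proof}
Theorem~\ref{structure} gives $\|n\|=O(1-t(n))$. Taking $n=\lfloor2^kx\rfloor$ and letting $k\to\infty$ gives the lower bound. The upper bound holds because $F(1)=1$. The remaining statements follow from Theorem~\ref{main}, with $\lambda=\frac14\min F$.
\end{proof}

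Bean's inequality can be written as $I(4m)\ge I(4)m^3$. It is natural to hope that $I(2^\alpha m)\ge I(2^\alpha)m^3$ for every $\alpha$. If this held for all large odd $m$, then $F\ge1-2^{-\alpha}$ everywhere. Corollary~\ref{nolimit} therefore shows that, for every sufficiently large $\alpha$, it fails for infinitely many odd $m$.

\section{The value of $I(n)$ near a power of two}\label{near}

\subsection{Orders $2^k\pm j$}
We shall show that the constructions of Lemmas~\ref{above} and~\ref{below} are best possible up to an error $O(j^2N)$. The following estimate is needed.

\begin{lemma}\label{degrees}
Let $M$ be a partial Latin square with $m$ entries, of which $m_\ell$ lie on the line $\ell$. For every $A>0$,
\[
 \sum_\ell m_\ell\min(m_\ell,A)\le Am+8m^{3/2}.
\]
\end{lemma}

\begin{proof}
For an entry $e$, let $\mu(e)$ be the middle one of the three numbers $m_\ell$ with $\ell$ through $e$. The sum is at most $\sum_e(A+2\mu(e))$.

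At most $m/u$ lines of each kind have $m_\ell\ge u$, and two lines determine an entry. So at most $3m^2/u^2$ entries have $\mu(e)\ge u$. Hence
\[
 \sum_e\mu(e)\le\int_0^\infty\min(m,3m^2/u^2)\,du=2\sqrt3\,m^{3/2}.\qedhere
\]
\end{proof}

\begin{theorem}\label{local}
For $N=2^k$ and $0\le j\le N/2$,
\begin{align*}
 I(N+j)&=\tfrac14N^2(N-1)-jN^2+O(j^2N),\\
 I(N-j)&=\tfrac14N^2(N-1)-\tfrac32jN^2+O(j^2N).
\end{align*}
Consequently, for $0\le x\le1/2$,
\[
 F(1+x)=1-7x+O(x^2),\qquad F(1-x)=1-3x+O(x^2).
\]
\end{theorem}

\begin{proof}
The statements about $F$ follow from those about $I$ on taking $j=\lfloor xN\rfloor$ and letting $k\to\infty$. We may assume that $1\le j\le c_0N$ for a small absolute constant $c_0$, since the other cases are trivial. The lower bounds are then Lemmas~\ref{above} and~\ref{below}.

Let $n=N\pm j$, and let $L$ be a square of order $n$ with $I(n)$ intercalates. By those two lemmas, $1-t(L)=O(j/N)$. Theorem~\ref{structure} gives a labelling with $O(jN)$ irregular entries. As $c_0$ is small, the group has order $N$.

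Extend the labelling until $\min(n,N)$ lines of each kind are labelled. Among all labellings of this size, fix one with the most regular entries. We identify each labelled line of $L$ with the corresponding line of $G_k$, and call these lines \emph{common}.

\medskip\noindent\textbf{Notation.}
Let $W=L\setminus G_k$ be the set of irregular entries, and let $Z=G_k\setminus L$. Both have size $O(jN)$, and $|W|-|Z|=n^2-N^2$. Write $w_\ell$ and $z_\ell$ for the numbers of their entries on a line $\ell$. On a common line, $n-w_\ell=N-z_\ell$.

If $n>N$, let $M$ be the set of entries of $W$ whose three lines are common. If $n<N$, let $M$ be the set of entries of $Z$ whose three lines are common. Define $m$ and $m_\ell$ as in Lemma~\ref{degrees}. Then $m=O(jN)$.

A common line has at most $2j$ entries involving lines that are not common. So
\begin{equation}\label{deg}
 w_\ell,\ z_\ell\le m_\ell+2j\qquad\text{for every common line }\ell .
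\end{equation}
If $n>N$, then at least $3jn-3j^2=3jN$ entries of $L$ lie on unlabelled lines. If $n<N$, then at least $3jN-3j^2$ entries of $G_k$ lie on lines that are not common. Hence
\begin{equation}\label{size}
 |Z|\ge\begin{cases}jN-j^2+m&\text{if }n>N,\\ 3jN-3j^2+m&\text{if }n<N.\end{cases}
\end{equation}

If three entries of an intercalate are regular, then so is the fourth. Thus $I(L)=I_0+I_2+I_3$, where the three terms count the intercalates with no irregular entries, with exactly two, and with at least three.

\medskip\noindent\textbf{Case 1: no irregular entries.}
These are the intercalates of $G_k$ that avoid $Z$. By inclusion and exclusion,
\begin{equation}\label{I0}
 I_0\le I(G_k)-|Z|(N-1)+\sum_\ell\binom{z_\ell}2 .
\end{equation}
By \eqref{deg} and Lemma~\ref{degrees} with $A=N$, the common lines contribute at most
\[
 \tfrac12Nm+O(m^{3/2}+jm+j^2N)
\]
to the sum. If $n<N$, the other lines of $G_k$ contribute $3j\binom N2$.

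\medskip\noindent\textbf{Case 2: exactly two irregular entries.}
The two entries share a line. Suppose they are $(\rho,c;s)$ and $(\rho,c';s')$. The other two entries are regular, so $c+s'=c'+s$, and therefore $c+s=c'+s'$.

For a row $\rho$ of $L$ and a row $\ell$ of $G_k$, let $y_{\rho\ell}$ be the number of irregular entries $(\rho,c;s)$ with $c$ and $s$ labelled and $c+s=\ell$. Make the same definition for columns and for symbols. Summing over all three kinds of line,
\begin{equation}\label{I2}
 I_2\le\sum_{\rho,\ell}\binom{y_{\rho\ell}}2,
 \qquad\text{where}\quad
 \sum_\rho y_{\rho\ell}\le z_\ell\quad\text{and}\quad\sum_\ell y_{\rho\ell}\le w_\rho .
\end{equation}

We claim that $y=y_{\rho\ell}$ is at most $3N/4$. Give $\rho$ the label $\ell$. If another line had that label, give it the old label of $\rho$, or no label if $\rho$ had none. The lines affected had at most $(n-y)+(N-y)$ regular entries, and they now have at least $y$. By our choice of labelling, $y\le(n+N)/3\le3N/4$.

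Now group the terms of \eqref{I2} by $\ell$ if $n>N$, and by $\rho$ if $n<N$. In either case the groups are indexed by the common lines. By \eqref{deg} and Lemma~\ref{degrees} with $A=3N/4$,
\[
 I_2\le\frac12\sum_{\ell\text{ common}}(m_\ell+2j)\min\bigl(m_\ell+2j,\tfrac34N\bigr)
 \le\tfrac38Nm+O(m^{3/2}+jm+j^2N).
\]

\medskip\noindent\textbf{Case 3: at least three irregular entries.}
Form the graph whose vertices are the lines of $L$, with two lines adjacent when they lie in a common entry of $W$. Three irregular entries of an intercalate have the form $(r,c;s')$, $(r,c';s)$, $(r',c;s)$. They give a triangle $rcs$, and this triangle determines the intercalate. So it suffices to count triangles.

At most $3j|W|=O(j^2N)$ triangles contain an unlabelled line. A common line with $m_\ell\le j$ lies in at most $w_\ell^2\le9j^2$ triangles, so such lines account for $O(j^2N)$ more.

The remaining lines have $w_\ell\le3m_\ell$, so they span $O(m)$ edges. A graph with $e$ edges has $O(e^{3/2})$ triangles. Hence $I_3=O(j^2N+m^{3/2})$.

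\medskip
Let $\beta=1$ if $n>N$, and $\beta=3/2$ if $n<N$. Adding the three cases and using \eqref{size}, we obtain
\[
 I(L)\le I(G_k)-\beta jN^2-m(N-1)+\tfrac78Nm+O(m^{3/2}+jm+j^2N).
\]
Since $m=O(jN)$ and $1\le j\le c_0N$, we have $m^{3/2}+jm+m=O(\sqrt{c_0}\,Nm)$. For small $c_0$ it follows that
\begin{equation}\label{final}
 I(L)\le I(G_k)-\beta jN^2-\tfrac1{16}Nm+O(j^2N).
\end{equation}
This proves the upper bounds.
\end{proof}

\subsection{Order $2^k+1$}
When $j=1$, the term $-Nm/16$ in \eqref{final} leads to an exact result.

\begin{theorem}\label{exact}
For all sufficiently large $k$, with $N=2^k$,
\[
 I(N+1)=\frac{N(N^2-5N+8)}{4}.
\]
\end{theorem}

\begin{proof}
The stated value equals $I(G_k)-N^2+2N$, so it is attained by Lemma~\ref{above}. For the upper bound we keep the notation of the last proof, with $n=N+1$. Comparing \eqref{final} with Lemma~\ref{above} gives $m=O(1)$. Call a quantity \emph{negligible} if it is $O(1)$ and vanishes when $m=0$.

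On each common line, $z_\ell=w_\ell-1\le m_\ell+1$. So $\sum_\ell\binom{z_\ell}2$ is negligible. By \eqref{I2}, $I_2$ is negligible too.

Let $\rho$, $\gamma$ and $\sigma$ be the unlabelled row, column and symbol. We divide the intercalates counted by $I_3$ according to how many of these lines they use.

An intercalate using none of them has three entries in $M$. One using exactly one of them has an entry in $M$, and is determined by that entry and the unlabelled line. The numbers of both types are negligible.

Suppose that exactly two are used, say $\rho$ and $\gamma$. The entries are
\[
 (\rho,\gamma;s^*),\quad(\rho,c;s),\quad(r,\gamma;s),\quad(r,c;s^*).
\]
If the last entry is regular, then $r+c=s^*\ne s$. In that case $(c+s,c;s)$ and $(r,r+s;s)$ are distinct entries of $Z$, so $z_s\ge2$ and $m_s\ge1$. Thus either the last entry lies in $M$, or $m_s\ge1$. The intercalate is determined by $(\rho,\gamma;s^*)$ and $s$, so the number of this type is negligible.

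There remain the intercalates that use all three lines. We distinguish two cases.

\medskip\noindent\textbf{Case 1: $(\rho,\gamma;\sigma)\in L$.}
Then $3N+1$ entries lie on unlabelled lines, so $|Z|=N+m$. At most $N$ intercalates contain the entry $(\rho,\gamma;\sigma)$.

\medskip\noindent\textbf{Case 2: $(\rho,\gamma;\sigma)\notin L$.}
Then $3N$ entries lie on unlabelled lines, so $|Z|=N-1+m$. At most one intercalate contains the cell $(\rho,\gamma)$ and uses the symbol $\sigma$.

\medskip
In both cases \eqref{I0} gives
\[
 I(L)\le I(G_k)-N^2+2N-m(N-1)+R,
\]
where $R$ is negligible. For large $N$ we have $R\le m(N-1)$, which completes the proof.
\end{proof}

Some restriction on $k$ is necessary. For $k=3$ the formula gives $64$, whereas a square of Owens and Preece shows that $I(9)\ge72$; see \cite[Section 4.3]{Bean}.

\section{Conjectures and Questions}\label{conj}

Our constructions exceed the constant $3/16$ only when $n$ is close to a power of two times a small odd number. Among the numbers furthest from this form is $4/3$, whose binary expansion is $1.0101\ldots$.

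\begin{conjecture}\label{min}
$F(4/3)=3/4$. In particular $\liminf I(n)/n^3=3/16$.
\end{conjecture}

This would mean that Bean's construction for orders $4m$ is asymptotically optimal at the least favourable orders. It would also rule out the inequality $I(8m)\ge112m^3$ sought in \cite{Bean}. The method of Theorem~\ref{structure} needs $t(L)$ to be very close to $1$, so a new idea is required.

\begin{question}
Is $F(m)=3/4+1/(4m)$ for $m=3$ and $m=5$? Does $F$ have a strict local maximum at these points?
\end{question}

Both statements are true for $m=1$, by Theorem~\ref{local}. The lower bound holds for every odd $m$, by \eqref{bean}.

\begin{question}
What is the least $k_0$ such that the formula of Theorem~\ref{exact} holds for all $k\ge k_0$?
\end{question}

\section{Conclusion}

We have shown that the maximum number of intercalates has an asymptotic formula whose leading coefficient oscillates with $\log_2n$. The coefficient is always at least $3/16$, and it reaches $1/4$ only at the powers of two. On either side of a power of two it falls away linearly, faster above than below. To the exact values found by Heinrich and Wallis we have added the orders $2^k+1$, for large $k$.

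Further research could look for the explicit form of $F$, beginning with Conjecture~\ref{min}. It would also be interesting to know whether the maximum number of $3\times3$ subsquares oscillates in the same way with $\log_3n$.

\end{document}
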